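\documentclass[11pt]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{a4}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{xmp}{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\title{Five modes give bound and classically simulable magic for fermionic linear optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fermionic linear optics gains no computational power from ancillas that are mixtures of Gaussian states. We show that the converse fails. An explicit five-mode state of fixed parity is constructed that is not such a mixture, although every four-mode state obtainable from any number of its copies is one, even with postselection. In particular, it cannot be distilled, and five is the least number of modes where this happens at fixed parity. After an arbitrarily weak depolarization, all adaptive circuits using this ancilla can be sampled classically in quasi-polynomial time. For noisy GHZ states of many modes, the method gives the asymptotically exact distillation threshold. The proofs follow the first order equations of a Gaussian operator through a circuit, and combine this with Asano contraction.
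\end{abstract}

\section{Introduction}\label{s:i}

\subsubsection*{Fermionic linear optics with an ancilla}

Fermionic linear optics (FLO) is the model of computation in which one may create empty fermionic modes, evolve them by quadratic Hamiltonians, and measure occupation numbers. It can be simulated classically in polynomial time~\cite{Val,TD,Br1}. It becomes a universal quantum computer when supplied with copies of the four-mode \emph{magic state}
\[
M=\frac{|0000\rangle+|1111\rangle}{\sqrt2},
\]
see~\cite{Br2,HJKSY}. Bravyi~\cite{Br2} also showed that $M$ can be \emph{distilled} from four-mode states of even parity whose fidelity with~$M$ exceeds about~$0.62$.

De Melo, \'Cwikli\'nski and Terhal~\cite{MCT} asked how noisy an ancilla must be for the computation to become classically simulable. They proved that it is enough for the ancilla to be \emph{convex-Gaussian}, that is, a mixture of pure Gaussian states. Oszmaniec, Gutt and Ku\'s~\cite{OGK} then described all convex-Gaussian states of four modes, and proposed to develop the subject in analogy with entanglement theory.

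\subsubsection*{Are all the other ancillas useful?}

The basic question left by these works is whether \emph{every} ancilla that is not convex-Gaussian is a resource, either for distillation or for universal computation. Hebenstreit, Jozsa, Kraus, Strelchuk and Yoganathan~\cite{HJKSY} answered it positively for pure states.

For mixed states, the strongest results known to us are due to Luo and Bakalov~\cite{LB}. They prove that a four-mode state of fixed parity is distillable exactly when it is not convex-Gaussian. They also prove that a state of full rank cannot be purified to a pure non-Gaussian state. This second theorem does not apply at fixed parity. It covers states arbitrarily close to~$M$, and does not by itself limit their computational power. So, as far as we know, two questions have remained open:
\begin{itemize}\itemsep 0pt
\item is every state of fixed parity, on any number of modes, either convex-Gaussian or distillable?
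\item does every state that is not convex-Gaussian make FLO universal?
\end{itemize}

The analogous questions about entanglement and about stabilizer computation in odd dimension were answered negatively with the help of the partial transpose~\cite{HHH} and the Wigner function~\cite{VFGE}; for qubit magic, see~\cite{CB,KEK}. We construct a class of states that plays the same role for FLO.

\subsubsection*{The results}

Both answers are negative, the second one under the assumption that quantum computers cannot be simulated classically in quasi-polynomial time.

Call a state \emph{strongly bound} if it is not convex-Gaussian, while all four-mode states that FLO can produce from its copies are. The fidelity with~$M$ then never exceeds~$1/2$, which is also the value for the vacuum. Theorem~\ref{th:five} gives an explicit strongly bound state of even parity on five modes. By~\cite{LB}, the first question thus has a positive answer for $N$ modes if and only if $N\le4$.

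Theorem~\ref{th:sim} gives a quasi-polynomial classical simulation of all adaptive FLO circuits that use this ancilla with any fixed positive amount of depolarizing noise. For weak noise, the ancilla is still not convex-Gaussian.

The same happens for very familiar states. Mix the GHZ state of $2m$ modes with white noise of even parity. Theorem~\ref{th:ghz} shows that the mixture ceases to be convex-Gaussian at a GHZ fidelity asymptotic to~$8m\,4^{-m}$, but becomes distillable only at a fidelity asymptotic to~$2^{1-m}$.

\subsubsection*{Annihilating operators and a Lee--Yang property}

Our starting point is taken from Korepanov's work on the Pachner move 3--3~\cite{K}. There, a Grassmann--Gaussian weight is handled through the first order operators that annihilate it. When weights are glued, one selects the operators whose components agree on the inner variables, and their remaining components annihilate the result \cite[Subsection~5.2]{K}. The use of Grassmann--Gaussian symbols in FLO is due to Bravyi~\cite{Br1}.

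We apply this gluing rule to Gaussian operators that are \emph{not Hermitian}. For a measured mode, the agreement condition turns out to be an isometry. As a result, a certain norm inequality on the annihilators survives every protocol, and it prevents the relevant traces from vanishing. This absence of zeros, unlike Gaussianity, is preserved by the contraction introduced by Asano~\cite{As,Ru} for Lee--Yang theorems. Contraction produces operators~$A_m$ that have a negative eigenvalue, and yet give nonnegative probabilities in all FLO experiments on any number of copies. Our states are mixtures of these with Gaussian states.

The passage from absence of zeros to an algorithm is Barvinok's method~\cite{Ba}. For another use of the Lee--Yang property in quantum complexity, see~\cite{WBGL}.

\subsubsection*{Organization of the paper}

The argument is divided as follows:
\begin{itemize}\itemsep 0pt
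\item Section~\ref{s:basic} describes the model, and reduces convex-Gaussianity on four modes to one linear inequality,
\item Section~\ref{s:contr} introduces contractive Gaussian operators and follows their annihilators through a protocol,
\item Section~\ref{s:asano} constructs the operators~$A_m$ and proves the general theorem about them,
\item Section~\ref{s:bound} presents the strongly bound states,
\item and Section~\ref{s:sim} gives the classical simulation.
\end{itemize}

\section{Some basic facts related to fermionic linear optics}\label{s:basic}

\subsection{Gaussian vectors and convex-Gaussian states}\label{ss:gauss}

The Fock space~$\mathcal F_N$ of $N$ modes is the complex Grassmann algebra with generators $x_1,\dots,x_N$. The ordered monomials~$x_S$, $S\subset\{1,\dots,N\}$, form an orthonormal basis, and we write vectors as $g=\sum_S g_Sx_S$. The adjoint of left multiplication by~$x_j$ is the left derivative~$\partial_j$. The Majorana operators
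\[
c_{2j-1}=x_j+\partial_j,\qquad c_{2j}=i(x_j-\partial_j)
\]
are Hermitian, anticommute, and square to the identity~$I$. We put $c(v)=\sum_kv_kc_k$ for $v\in\mathbb C^{2N}$, and denote their ordered products by~$c_S$. Note that
\[
c_{2j-1}c_{2j}=iZ_j,\qquad\text{where}\quad Z_j=I-2x_j\partial_j .
\]
The parity operator is $P=Z_1\cdots Z_N$, and $P_\pm=(I\pm P)/2$. For a single mode, $\Pi=(I+Z)/2$ is the projector onto its empty state.

An operator is \emph{even} if it is a combination of the~$c_S$ with $|S|$ even. The tensor product of even operators is their product after they are placed on disjoint sets of modes. A \emph{state} is an even positive semidefinite operator of trace one. It has \emph{even} or \emph{odd parity} if it is supported in the range of~$P_+$ or~$P_-$; in both cases we speak of \emph{fixed parity}.

\begin{dfn}
A nonzero vector $g\in\mathcal F_N$ is \emph{Gaussian} if the equation $c(v)g=0$ has an $N$-dimensional space of solutions~$v$. An operator is \emph{convex-Gaussian} if it is a finite sum of operators~$\pr g$ with Gaussian~$g$. A unitary~$U$ is \emph{Gaussian} if $Uc(v)U^\dagger=c(Ov)$ for a real orthogonal matrix~$O$ and all~$v$.
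\end{dfn}

We use the following standard facts~\cite{Ch,Br1}. Every real orthogonal~$O$ comes from some~$U$. The Gaussian vectors are the nonzero multiples of the vectors~$U1$. Each of them is even or odd, and the convex-Gaussian operators form a closed cone. Exponents of quadratic forms and nonzero products of linear forms are Gaussian. Multiples of exponents are dense among the even Gaussian vectors. So, a homogeneous identity between the principal Pfaffians of a skew-symmetric matrix holds for the components of every even Gaussian vector.

\subsection{Protocols and their branches}

An \emph{FLO protocol} applies Gaussian unitaries, adds empty modes, measures occupation numbers and discards modes. Each step may depend on random bits and on earlier outcomes. The output may be conditioned on any event of positive probability.

\begin{dfn}\label{dfn:branch}
A \emph{branch} is a composition of linear maps of the following three kinds, acting on even operators:
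\begin{enumerate}\itemsep 0pt
\item\label{i:U} $B\mapsto UBU^\dagger$, with a Gaussian unitary~$U$,
\item\label{i:add} $B\mapsto B\otimes\Pi$, which adds an empty mode,
\item\label{i:meas} $B\mapsto \Pi_NB\Pi_N|_{\mathcal F_{N-1}}$, which finds the last mode empty and removes it.
\end{enumerate}
\end{dfn}

Permutations of modes are Gaussian unitaries, and so is~$c_{2N-1}$, which exchanges the two outcomes for the last mode. A measured mode can be prepared again if needed. Discarding a mode amounts to measuring it and forgetting the outcome. Therefore, the output of any protocol on an input~$B$ is a nonnegative combination of operators~$\Phi(B)$, where $\Phi$ are branches. Branches preserve convex-Gaussianity~\cite{Br1,MCT}.

\begin{dfn}
Let $M=(1+x_1x_2x_3x_4)/\sqrt2$. A state~$\rho$ is \emph{distillable} if protocols applied to its tensor powers produce four-mode states~$\tau$ with $\langle M|\tau|M\rangle$ arbitrarily close to~$1$. It is \emph{strongly bound} if it is not convex-Gaussian, but all four-mode states produced in this way are.
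\end{dfn}

\subsection{One inequality for four modes}

On four modes, consider the operator
\begin{equation}\label{W}
W=P_+-2\pr M .
\end{equation}
For a state~$\tau$, the inequality $\tr W\tau\ge0$ implies $\langle M|\tau|M\rangle\le1/2$. The next lemma is a form of the criterion of~\cite{OGK}, which rests on the Wootters--Uhlmann decomposition~\cite{Uh}; it also follows from~\cite{LB}. We prove it for completeness.

\begin{lemma}\label{l:detect}
Let $\tau$ be an even positive semidefinite operator on four modes that is not convex-Gaussian. Then $\tr W\Phi(\tau)<0$ for some branch~$\Phi$.
\end{lemma}

\begin{proof}
After conjugation by~$c_1$, if needed, we may assume that $\tau_+=P_+\tau$ is not convex-Gaussian. In the eight-dimensional space $H=P_+\mathcal F_4$, the Gaussian vectors are the nonzero null vectors of the symmetric bilinear form given by
\[
(g,g)=2(g_\emptyset g_{1234}-g_{12}g_{34}+g_{13}g_{24}-g_{14}g_{23}).
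\]
Sums and differences of complementary monomials, with suitable factors, give a basis $e_0=M,e_1,\dots,e_7$ that is orthonormal both for this form and for the Hermitian product.

First, we show that every $R\in\mathrm{SO}(8,\mathbb C)$ is realized on~$H$, up to a factor, by a branch preserving parity. The real span of the~$c_kc_l$, $k<l$, is a simple Lie algebra of dimension~28. It acts on~$H$ faithfully, by anti-Hermitian operators. It preserves the null cone and, being simple, the form itself. By counting dimensions, it acts as the whole of~$\mathfrak{so}(8,\mathbb R)$. In the polar decomposition $R=Oe^{iY}$, with $O\in\mathrm{SO}(8,\mathbb R)$ and $Y\in\mathfrak{so}(8,\mathbb R)$, the first factor is thus a Gaussian unitary. The second is conjugate, by a Gaussian unitary, to $\exp\sum_jy_jZ_j$ with real~$y_j$. This is proportional to a product of substitutions $x_j\mapsto\kappa x_j$, $\kappa>0$. For $\kappa\le1$, such a substitution is made by adding an empty mode~$x_5$, rotating $x_j$ into $\kappa x_j+\sqrt{1-\kappa^2}\,x_5$, and finding the new mode empty. Conjugation by~$c_{2j-1}$ replaces $\kappa$ with~$1/\kappa$, up to a factor.

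Second, write $\tau_+=\sum_{k=0}^7\pr{\psi_k}$. By Takagi factorization, we can mix the~$\psi_k$ unitarily so that $(\psi_j,\psi_k)=\sigma_k\delta_{jk}$, with $\sigma_0\ge\dots\ge\sigma_7\ge0$. Suppose that $\sigma_0\le\sigma_1+\dots+\sigma_7$. Then $\sum_k\omega_k^2\sigma_k=0$ for some numbers~$\omega_k$ of modulus one. Mixing the vectors~$\omega_k\psi_k$ by a normalized real Hadamard matrix, we get a decomposition of~$\tau_+$ into null vectors, which is excluded. Hence, $\sigma_0>\sigma_1+\dots+\sigma_7$.

Third, the~$\psi_k$ with $\sigma_k=0$ span an isotropic subspace orthogonal to all~$\psi_j$. By Witt's extension theorem, one isometry of~$H$ multiplies this subspace by a given $\varepsilon>0$ and fixes the other~$\psi_k$. Another one, independent of~$\varepsilon$, sends these other~$\psi_k$ to~$\sqrt{\sigma_k}\,e_k$. Let $R$ be the composition, followed if necessary by $e_0\mapsto-e_0$ to make $\det R=1$. As $\varepsilon\to0$,
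\[
\tr WR\tau_+R^\dagger\to-\sigma_0+\sigma_1+\dots+\sigma_7<0 .\qedhere
\]
\end{proof}

\section{Contractive Gaussian operators}\label{s:contr}

\subsection{The annihilating equations}

Take $2N$ new Grassmann variables~$\theta_k$. The linear bijection $c_S\mapsto\theta_S$ assigns to each operator its \emph{symbol}. If an even operator~$B$ has symbol~$b$, then $c_kB$ and~$Bc_k$ have symbols
\begin{equation}\label{lr}
(\theta_k+\partial/\partial\theta_k)\,b\qquad\text{and}\qquad(\theta_k-\partial/\partial\theta_k)\,b,
\end{equation}
as one sees on monomials.

\begin{dfn}
For a complex skew-symmetric $2N\times2N$ matrix~$F$, let
\[
G(F)=\sum_{|S|\text{ even}}\Pf(F_S)\,c_S
\]
be the operator with symbol $\exp\sum_{k<l}F_{kl}\theta_k\theta_l$; here $F_S$ is a principal submatrix. A \emph{contractive Gaussian operator} is a nonzero multiple of~$G(F)$ with operator norm $\|F\|<1$.
\end{dfn}

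The equations $\partial b/\partial\theta_k=\sum_lF_{kl}\theta_l\,b$ determine $b$ degree by degree from its constant term, and our exponent solves them. By~\eqref{lr}, it follows that an even operator~$B$ is a multiple of~$G(F)$ if and only if
\begin{equation}\label{ann}
c(v+Fv)\,B=B\,c(v-Fv)\qquad\text{for all }v\in\mathbb C^{2N}.
\end{equation}

\begin{xmp}\label{xmp:vac}
Put $J=\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$. For one mode, $I+sZ=G(-sJ)$. Further, $G(F)\otimes G(F')=G(F\oplus F')$, and \eqref{ann} together with $\tr G(F)=2^N$ gives
\[
UG(F)U^\dagger=G(OFO^{\mathrm T}).
\]
So, for a Gaussian vector~$g$, the operator~$\pr g$ is a positive multiple of some~$G(F)$ with $\|F\|=1$.
\end{xmp}

\subsection{Gluing preserves contractivity}

For a branch~$\Phi$ and a number~$s$, let $\Phi_s$ be the same composition, with each added projector~$\Pi$ replaced by $(I+sZ)/2$. The measurements are left unchanged. Thus, $\Phi_1=\Phi$.

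\begin{theorem}\label{th:glue}
For $|s|<1$, the map~$\Phi_s$ takes contractive Gaussian operators to contractive Gaussian operators.
\end{theorem}

\begin{proof}
Items \ref{i:U} and~\ref{i:add} of Definition~\ref{dfn:branch} are covered by Example~\ref{xmp:vac}. Consider item~\ref{i:meas}, and let $B'$ be the image of~$G(F)$, where $\|F\|<1$.

Split vectors as $v=(v',v'')$, where $v''\in\mathbb C^2$ belongs to the last mode, and split $F$ into blocks~$F^{11},F^{12},F^{21},F^{22}$ accordingly. Put $w=Fv$. Among the equations~\eqref{ann}, we select those whose inner components agree in the sense that
\begin{equation}\label{agree}
w''=Jv''.
\end{equation}
As $J$ is unitary and $\|F^{22}\|<1$, each~$v'$ has exactly one such extension, namely $v''=(J-F^{22})^{-1}F^{21}v'$. For it,
\[
w'=F'v',\qquad F'=F^{11}+F^{12}(J-F^{22})^{-1}F^{21},
\]
and $F'$ is skew-symmetric.

The eigenvectors $(1,-i)$ and~$(1,i)$ of~$J$, with eigenvalues $1$ and~$-1$, correspond to the operators $2x_N$ and~$2\partial_N$. Under~\eqref{agree}, therefore, $c(v''+w'')$ is a multiple of~$x_N$, and $c(v''-w'')$ is a multiple of~$\partial_N$. Multiply~\eqref{ann} by~$\Pi_N$ on both sides. Since $\Pi_Nx_N=\partial_N\Pi_N=0$, the inner components drop out, leaving
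\[
c(v'+F'v')\,B'=B'\,c(v'-F'v').
\]
So, $B'$ is a multiple of~$G(F')$. The factor is the constant term in the symbol of~$B'$, which is $1+iF_{2N-1,2N}\ne0$.

Finally, for $v'\neq0$, we have $|w'|^2+|w''|^2<|v'|^2+|v''|^2$, while \eqref{agree} gives $|w''|=|v''|$. Hence, $\|F'\|<1$.
\end{proof}

\subsection{The operator $W$ has no zeros among contractive operators}

\begin{theorem}\label{th:W}
For every contractive Gaussian operator~$B$ on four modes, $\tr WB\ne0$.
\end{theorem}

Put $m_S=\langle M|c_S|M\rangle$. Clearly, $m_S=0$ for $|S|=2$. As $c_1\cdots c_8=P$ and $PM=M$, the same holds for $|S|=6$. Also, $\tr P_+G(F)=8+8\Pf F$. It follows that
\begin{equation}\label{WG}
\tr WG(F)=6+6\Pf F-2\varphi(F),\qquad \varphi(F)=\sum_{|S|=4}m_S\Pf F_S .
\end{equation}
For $|S|=4$, the operator~$c_S$ is a Hermitian involution. So, $\varphi$ is a quadratic form with real coefficients.

We will use Youla's normal form~\cite{Yo}: each complex skew-symmetric $8\times8$ matrix equals
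\begin{equation}\label{youla}
V\,\bigoplus_{j=1}^4\begin{pmatrix}0&z_j\\-z_j&0\end{pmatrix}V^{\mathrm T}
\end{equation}
with a unitary~$V$. The norm of this matrix is $\max|z_j|$.

\begin{lemma}\label{l:phi}
If $F$ is skew-symmetric and unitary, and $\Pf F=1$, then $\varphi(F)$ is real and $|\varphi(F)|\le6$.
\end{lemma}

\begin{proof}
Write $|F|^2=\sum_{k<l}|F_{kl}|^2$. Take first any \emph{real} skew-symmetric~$F$. The operator $\widehat F=\sum_{k<l}F_{kl}c_kc_l$ is anti-Hermitian, and
\[
\widehat F^{\,2}=-|F|^2I+2\sum_{|S|=4}\Pf(F_S)\,c_S .
\]
So, $2\varphi(F)=|F|^2-\|\widehat FM\|^2$. A Gaussian unitary brings $\widehat F$ to the form $i\sum_{j=1}^4y_jZ_j$ with $\sum y_j^2=|F|^2$, whence $\|\widehat F\|\le2|F|$. We obtain
\[
|\varphi(F)|\le\tfrac32|F|^2 .
\]
Thus, the real symmetric matrix of the form~$\varphi$ has norm at most~$3/2$, and the same inequality holds for complex~$F$. For a unitary~$F$, we have $|F|^2=4$, which gives the bound.

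Now let $F$ be as in the Lemma, and $f=\sum_{k<l}F_{kl}\theta_k\theta_l$. By~\eqref{youla}, $f=\sum_{j=1}^4\alpha_j\beta_j$ for some orthonormal basis $\alpha_j,\beta_j$ of linear forms. For each element~$\xi$ of degree four,
\[
\xi\cdot\frac{f^2}2=\Bigl\langle\frac{f^2}2\Big|\,\xi\Bigr\rangle\,\frac{f^4}{24},
\]
because this is true for monomials in $\alpha_j,\beta_j$. Take $\xi=\theta_S$. Let $S'$ be the complement of~$S$, and define the sign~$\epsilon_S$ by $\theta_S\theta_{S'}=\epsilon_S\theta_1\cdots\theta_8$. We get $\Pf F_{S'}=\epsilon_S\overline{\Pf F_S}$. On the other hand, $c_{S'}=\epsilon_Sc_SP$ gives $m_{S'}=\epsilon_Sm_S$. So, the summands of~$\varphi(F)$ indexed by $S$ and~$S'$ are complex conjugate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:W}]
For $F$ as in Lemma~\ref{l:phi}, formula~\eqref{WG} gives
\[
\tr WG(tF)=6-2\varphi(F)t^2+6t^4,
\]
and all roots of this polynomial have modulus one. Any skew-symmetric unitary matrix acquires Pfaffian~$1$ after multiplication by a phase.

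Fix $V$ in~\eqref{youla}, and let $h(z_1,\dots,z_4)$ be the value of $\tr WG$ at that matrix. We have just shown that $h\ne0$ on each torus $|z_1|=\dots=|z_4|=r$, $0\le r<1$. Suppose that $h$ has a zero in the open unit polydisc, and let $r_0\in(0,1)$ be the least value of $\max|z_j|$ at a zero. For $r<r_0$, the function~$1/h$ is holomorphic near the closed polydisc of radius~$r$, and attains its maximal modulus there on the torus. These maxima stay bounded as $r\to r_0$, because $h\ne0$ on the torus of radius~$r_0$. So, $1/h$ is bounded on the open polydisc of radius~$r_0$, contrary to the presence of a zero on its boundary.
\end{proof}

\section{Asano contraction leads beyond Gaussian states}\label{s:asano}

\subsection{The operators $A_m$}

On $2m$ modes, $m\ge2$, put
\begin{equation}\label{A}
A_m=P_++2^{m-1}X,\qquad X=\kb{1}{x_1\cdots x_{2m}}+\kb{x_1\cdots x_{2m}}{1},
\end{equation}
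where $1\in\mathcal F_{2m}$ is the vacuum. This Hermitian operator has a positive trace, and a negative eigenvalue $1-2^{m-1}$.

\begin{dfn}
An \emph{elementary operator} is a tensor product, each factor of which is either some~$A_m$ or $\pr g$ with a Gaussian~$g$. An \emph{Asano state} is a state that is a finite nonnegative combination of elementary operators.
\end{dfn}

Convex-Gaussian states are Asano states, and so are mixtures and tensor products of Asano states.

For $t\in\mathbb C$, let $\mathcal N_t$ be the linear map on even operators given by
\[
\mathcal N_t(c_S)=t^{|S|/2}c_S .
\]
It preserves traces and tensor products, and $\mathcal N_tG(F)=G(tF)$.

To find the symbol of~$\mathcal N_tA_m$, we use the orthonormal basis of linear forms
\[
\eta_j=(\theta_{2j-1}-i\theta_{2j})/\sqrt2,\qquad\bar\eta_j=(\theta_{2j-1}+i\theta_{2j})/\sqrt2 .
\]
These are the symbols of $\sqrt2\,x_j$ and~$\sqrt2\,\partial_j$, while $\eta_j\bar\eta_j=i\theta_{2j-1}\theta_{2j}$ is the symbol of~$-Z_j$. Symbols of operators on different modes multiply. Since $2A_m=I+2^m(x_1\cdots x_{2m}+\partial_{2m}\cdots\partial_1)+P$, the symbol of~$2\mathcal N_tA_m$ is
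\begin{equation}\label{symb}
(1+t^m\eta_1\cdots\eta_{2m})\,(1+t^m\bar\eta_{2m}\cdots\bar\eta_1).
\end{equation}

The following lemma is classical~\cite{As,Ru}.

\begin{lemma}[Asano contraction]\label{l:asano}
Let a polynomial of degree at most one in each of $z_1,\dots,z_m$ have no zeros in the open unit polydisc. Let $a$ be its constant term, and $d$ its coefficient at $z_1\cdots z_m$. Then $a+d\zeta\ne0$ for $|\zeta|<1$.
\end{lemma}

\begin{proof}
Setting all variables equal, we get a polynomial $a+\dots+dz^m$ without roots in the open unit disc. So, $a\ne0$. If $d\ne0$, the product of the roots has modulus $|a/d|\ge1$.
\end{proof}

\subsection{The general theorem}

\begin{theorem}\label{th:main}
Let $B$ be an elementary operator and $\Phi$ a branch. Let $T=I$, or let $\Phi$ end on four modes and $T=W$. Then the polynomial
\[
\mathcal Z(t)=\tr T\,\Phi(\mathcal N_tB)
\]
has the following properties:
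\begin{enumerate}\itemsep 0pt
\item\label{i:pos} $\mathcal Z(t)\ge0$ for $0\le t\le1$,
\item\label{i:zero} either $\mathcal Z$ vanishes identically, or it has no roots with $|t|<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $s$ and~$t$ in the open unit disc, and consider the linear functional $\ell(Y)=\tr T\Phi_s(Y)$. By Theorems \ref{th:glue} and~\ref{th:W}, and since $\tr G(F)\neq0$, it does not vanish at any contractive Gaussian operator.

In the product~$\mathcal N_tB$, the factors~$\mathcal N_t\pr g$ are contractive Gaussian operators, by Example~\ref{xmp:vac}. Replace each factor~$\mathcal N_tA_m$ by the operator with symbol
\begin{equation}\label{poly}
\prod_{j=1}^m(1+z_j\eta_{2j-1}\eta_{2j})\;\prod_{j=1}^m(1+z'_j\bar\eta_{2j}\bar\eta_{2j-1}),
\end{equation}
using new variables $z_j,z'_j$ for each such factor. The expression~\eqref{poly} is the exponent of a quadratic form. As the $\eta_j,\bar\eta_j$ are orthonormal, its matrix has norm $\max_j(|z_j|,|z'_j|)$. Therefore, the value of~$\ell$ at the modified product is a polynomial, of degree at most one in each variable, without zeros in the open unit polydisc.

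Apply Lemma~\ref{l:asano}, with $\zeta=t^m$, to one group $z_1,\dots,z_m$, keeping all the other variables at arbitrary points of the disc. By linearity of~$\ell$, this replaces the first product in~\eqref{poly} by the first bracket in~\eqref{symb}. The resulting polynomial in the other variables again has no zeros. Do the same with $z'_1,\dots,z'_m$, and then with all the remaining groups. In the end, each expression~\eqref{poly} has become~\eqref{symb}, and we conclude that
\[
\mathcal Z(t,s)\stackrel{\rm def}{=}\tr T\,\Phi_s(\mathcal N_tB)\ne0\qquad\text{for }|t|<1,\ |s|<1 .
\]

For real $t$ and~$s$, this polynomial is real. The operator $\Phi_0(\mathcal N_0B)$ is a positive multiple of the identity, and $\tr T>0$, so $\mathcal Z(0,0)>0$. By continuity, $\mathcal Z(t,s)\ge0$ on~$[0,1]^2$, which proves item~\ref{i:pos}. Item~\ref{i:zero} follows from Hurwitz's theorem as $s\to1$.
\end{proof}

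\begin{theorem}\label{th:nogo}
Every four-mode state~$\tau$ produced by an FLO protocol from any number of Asano states is convex-Gaussian, and satisfies $\langle M|\tau|M\rangle\le1/2$.
\end{theorem}

\begin{proof}
The whole input~$\rho$ is an Asano state. By Theorem~\ref{th:main} with $t=1$, we have $\tr W\Phi(\rho)\ge0$ for every branch~$\Phi$ ending on four modes. This gives the fidelity bound. The operator~$\Phi(\rho)$ is positive semidefinite, because $\rho$ is. If it were not convex-Gaussian, Lemma~\ref{l:detect} would extend~$\Phi$ to a branch violating our inequality.
\end{proof}

\begin{remark}
No other pure non-Gaussian state can be approached either, because such a state yields $M$ by a finite protocol with positive probability~\cite{HJKSY}.
\end{remark}

\section{Strongly bound states}\label{s:bound}

According to Theorem~\ref{th:nogo}, it remains to find Asano states that are not convex-Gaussian.

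\subsection{An explicit state of five modes}

We use the following coordinates for eight of the sixteen components of an even vector $g\in\mathcal F_5$:
\begin{align*}
g_\emptyset&=u_0+iu_1,& g_{1234}&=u_0-iu_1,& g_{34}&=u_2+iu_3,& g_{12}&=u_2-iu_3,\\
g_{35}&=v_0+iv_1,& g_{1245}&=v_0-iv_1,& g_{45}&=v_2+iv_3,& g_{1235}&=v_2-iv_3 .
\end{align*}
The numbers $u_k$ and~$v_k$ are complex in general.

For nonzero $a,b,d\in\mathbb C$, the vector
\[
(a+\bar a\,x_1x_2)(\bar b+b\,x_3x_4+\bar d\,x_3x_5+d\,x_4x_5)
\]
is a multiple of the exponent of a quadratic form, and hence Gaussian. Let $\gamma_1$ be this vector for $(a,b,d)=(2+i,\,3+i,\,1+i)$. Let $\gamma_2$, $\gamma_3$ and~$\gamma_4$ correspond to the triples $i(a,b,d)$, $(\bar a,\bar b,\bar d)$ and $i(\bar a,\bar b,\bar d)$. Take also the Gaussian vectors
\[
\gamma_5=1+x_3x_5,\qquad\gamma_6=x_1x_2(x_3-x_5)x_4 .
\]
The coordinates of these six vectors are as follows, their other components being zero:
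\begin{equation}\label{table}
\begin{array}{c|rr|rr|rr|rr}
&u_0&v_0&u_1&v_1&u_2&v_2&u_3&v_3\\ \hline
\gamma_1&7&3&1&-1&5&1&5&3\\
\gamma_2&7&3&1&-1&-5&-1&-5&-3\\
\gamma_3&7&3&-1&1&5&1&-5&-3\\
\gamma_4&7&3&-1&1&-5&-1&5&3\\
\gamma_5&1/2&1/2&-i/2&-i/2&0&0&0&0\\
\gamma_6&1/2&1/2&i/2&i/2&0&0&0&0
\end{array}
\end{equation}
Define
\begin{equation}\label{R}
R=\frac14\sum_{j=1}^4\pr{\gamma_j}+2\pr{\gamma_5}+2\pr{\gamma_6}+4A_2\otimes\Pi .
\end{equation}
Its trace is $240+4+4+32=280$.

\begin{theorem}\label{th:five}
The operator $\rho_5=R/280$ is a strongly bound state of even parity. Strongly bound states of even parity exist on $N$ modes for every $N\ge5$.
\end{theorem}

\begin{proof}
We write an operator $\sum_j w_j\pr{g^{(j)}}$, with real~$w_j$, as the matrix with entries $\sum_jw_j\,y(g^{(j)})\,\overline{y'(g^{(j)})}$, where $y$ and~$y'$ run through our coordinates. This is a congruence, so it does not affect positivity.

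The last summand of~\eqref{R} is then diagonal. By~\eqref{A}, it has the entries $6,-2,2,2$ at $u_0,u_1,u_2,u_3$, the entry~$4$ at each of $g_{13},g_{14},g_{23},g_{24}$, and zeros elsewhere. In the other summands, the signs in~\eqref{table} cancel all entries between different pairs~$(u_k,v_k)$. So, $R$ is block diagonal. Its blocks for the pairs with $k=0,1,2,3$ are
\begin{equation}\label{blocks}
\begin{pmatrix}56&22\\22&10\end{pmatrix},\qquad
\begin{pmatrix}0&0\\0&2\end{pmatrix},\qquad
\begin{pmatrix}27&5\\5&1\end{pmatrix},\qquad
\begin{pmatrix}27&15\\15&9\end{pmatrix},
\end{equation}
and its only other nonzero entries are the four diagonal entries~$4$. All blocks are positive semidefinite. Hence, $\rho_5$ is an Asano state of even parity.

Suppose that $R=\sum_j\pr{g^{(j)}}$ with Gaussian~$g^{(j)}$. These vectors must be even, and the zero diagonal entries of~$R$ force
\begin{equation}\label{zeros}
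u_1=g_{15}=g_{25}=g_{1345}=g_{2345}=0
\end{equation}
for each of them. Each also satisfies the Pfaffian identities
\begin{gather*}
g_\emptyset g_{1245}-g_{12}g_{45}+g_{14}g_{25}-g_{15}g_{24}=0,\\
g_{35}g_{1234}-g_{34}g_{1235}+g_{23}g_{1345}-g_{13}g_{2345}=0 .
\end{gather*}
Their sum, under~\eqref{zeros}, reads $u_0v_0=u_2v_2+u_3v_3$. By the Cauchy--Schwarz inequality and~\eqref{blocks},
\begin{multline*}
22=\Bigl|\sum_ju_0^{(j)}\overline{v_0^{(j)}}\Bigr|
\le\sum_j\bigl|u_2^{(j)}v_2^{(j)}\bigr|+\sum_j\bigl|u_3^{(j)}v_3^{(j)}\bigr|\\
\le\sqrt{27\cdot1}+\sqrt{27\cdot9}=\sqrt{432}<21 .
\end{multline*}
This contradiction shows that $\rho_5$ is not convex-Gaussian. By Theorem~\ref{th:nogo}, it is strongly bound. For $N>5$, add empty modes; they can be removed again by a branch.
\end{proof}

\begin{remark}
Five cannot be lowered, even if ``strongly bound'' is weakened to ``neither convex-Gaussian nor distillable''. Indeed, all states of at most three modes are convex-Gaussian~\cite{MCT}, and a four-mode state of fixed parity is convex-Gaussian or distillable~\cite{LB}.
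\end{remark}

\subsection{Noisy GHZ states and the sharpness of the method}

On $2m$ modes, $m\ge2$, let $\chi=1+x_1\cdots x_{2m}$, and let $\rho_{m,\lambda}$ be the state proportional to
\begin{equation}\label{ghz}
P_++\lambda\pr\chi,\qquad\lambda\ge0 .
\end{equation}
Its fidelity with the GHZ vector~$\chi/\sqrt2$ is $(1+2\lambda)/(2^{2m-1}+2\lambda)$.

\begin{theorem}\label{th:ghz}
The states~$\rho_{m,\lambda}$ have the following properties:
\begin{enumerate}\itemsep 0pt
\item\label{i:cg} $\rho_{m,\lambda}$ is convex-Gaussian if and only if $\lambda\le2m-1$,
\item\label{i:sb} for $\lambda\le2^{m-1}$, it is an Asano state. So, it is strongly bound in the interval $2m-1<\lambda\le2^{m-1}$, which is nonempty for all $m\ge4$,
\item\label{i:di} for each $\mu>1$ and all sufficiently large~$m$, it is distillable whenever $\lambda\ge\mu\,2^{m-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Item~\ref{i:cg}.} Expansion of a Pfaffian along its first row gives, for an even Gaussian vector,
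\[
g_\emptyset\,g_{\{1,\dots,2m\}}=\sum_{j=2}^{2m}(-1)^j\,g_{\{1,j\}}\,g_{\{2,\dots,2m\}\setminus\{j\}} .
\]
The diagonal entries of~\eqref{ghz} equal~$1$ at all components on the right. For a convex-Gaussian operator~\eqref{ghz}, the Cauchy--Schwarz inequality, used as in Theorem~\ref{th:five}, gives $\lambda\le2m-1$.

Conversely, take $g=\prod_j(1+x_{2j-1}x_{2j})$ and average $\pr g$ over the group~$\mathrm{SU}(2m)$ acting on the variables. Degrees $0$ and~$2m$ are fixed by this group. The other degrees carry nontrivial and pairwise inequivalent irreducible representations. So, the average is the convex-Gaussian operator
\[
\pr\chi+\sum_{k=1}^{m-1}\frac{Q_k}{d_k},\qquad d_k=\binom{2m}{2k}\Big/\binom mk,
\]
where $Q_k$ projects onto degree~$2k$. Since $d_{k+1}/d_k=(2m-2k-1)/(2k+1)$ decreases with~$k$, we have $d_k\ge d_1=d_{m-1}=2m-1$. For $\lambda\le2m-1$, the operator~\eqref{ghz} thus exceeds $\lambda$ times the average by a nonnegative combination of projectors onto monomials.

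\emph{Item~\ref{i:sb}.} For $\lambda\le2^{m-1}$, the operator~\eqref{ghz} exceeds $2^{1-m}\lambda A_m$ by a nonnegative combination of projectors onto monomials. Now use item~\ref{i:cg} and Theorem~\ref{th:nogo}.

\emph{Item~\ref{i:di}.} A protocol can lower~$\lambda$ by mixing in the convex-Gaussian operator~$P_+$, so we take $\lambda=\mu2^{m-1}$. Fix $n\ge3$ with $\mu^n>18$, and let $m\ge3$. Arrange $n$ copies in a cycle. Join each two neighbors by a \emph{link} consisting of $m$ pairs of modes, so that every mode lies in exactly one pair. Keep two pairs of one link as the four output modes. Project each other pair $x,y$ onto the Gaussian vector~$1+xy$. Up to a constant, this is a branch $B\mapsto KBK^\dagger$. Here, $K$ sends a monomial to a monomial with a sign if the occupations agree within all projected pairs, and to zero otherwise.

Expand the $n$th tensor power of~\eqref{ghz} according to the set~$E$ of copies that contribute~$\lambda\pr\chi$. All terms are positive semidefinite, and there are three cases.

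If $E$ contains all copies, only the empty and the full monomial survive. After a possible sign change of one output variable, the result is $2\lambda^n\pr M$.

If $E$ is empty, the trace of the result counts the ways of occupying the $nm-2$ projected pairs and the four output modes so that each copy is even. These $n$ parity conditions are independent: a dependence would involve all copies, while the sum of all conditions is the parity of the output. So, the trace is $4\cdot2^{n(m-1)}$.

Otherwise, at most $n-|E|-1$ links have both ends outside~$E$. Our term is $\lambda^{|E|}$ times a sum of operators~$\pr\psi$, where each~$\psi$ consists of $2^{|E|}$ monomials, and different~$\psi$ have no monomials in common. Altogether, at most $2^{|E|}\,2^{m(n-|E|-1)+4}$ of these monomials survive. The trace is therefore at most
\[
\lambda^{|E|}\,4^{|E|}\,2^{m(n-|E|-1)+4}=O(2^{m(n-1)}),
\]
with a constant depending only on $n$ and~$\mu$.

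Dividing by~$2^{n(m-1)}$, we see that the output has fidelity with~$M$ at least
\[
\frac{2\mu^n}{2\mu^n+4+O(2^{-m})},
\]
which exceeds~$0.9$ for large~$m$. The output has even parity, so it is distillable by~\cite{Br2}, or by~\cite{LB}.
\end{proof}

\section{Classical simulation beyond convex-Gaussian ancillas}\label{s:sim}

By a \emph{circuit of size~$L\ge2$} with ancilla~$\rho$, we mean an FLO protocol without postselection that uses at most $L$ copies of~$\rho$ and at most $L$ steps. Each step is computed in polynomial time from random bits and earlier outcomes, with unitaries given by their orthogonal matrices. Running time is counted in arithmetic operations.

\begin{theorem}\label{th:sim}
Fix an Asano state~$\rho$ of $N$ modes and a number $0<p\le1$, and put
\[
\rho^{(p)}=(1-p)\rho+p\,2^{-N}I .
\]
For every circuit of size~$L$ with ancilla~$\rho^{(p)}$ and every $0<\varepsilon<1$, the record of all measurement outcomes can be sampled classically, within total variation distance~$\varepsilon$, in time $L^{O(\log(L/\varepsilon))}$.
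\end{theorem}

\begin{proof}
First, we move away from the unit circle. For $r<1$, write
\[
\mathcal N_{1/r}\,\rho^{(p)}=(1-p)\rho+\bigl[\,p\,2^{-N}I+(1-p)(\mathcal N_{1/r}\,\rho-\rho)\bigr].
\]
Each operator $I\pm i^{|S|/2}c_S$ is convex-Gaussian, as it becomes diagonal and nonnegative after a permutation of the~$c_k$. For $r$ close to~$1$, the square bracket is a nonnegative combination of these operators. Fix such an~$r$. Then $\rho^{(p)}$ is a finite convex combination of operators~$\mathcal N_rB_j$, where each~$B_j$ is an elementary operator rescaled to trace one. The algorithm begins by drawing one~$B_j$ for each copy of the ancilla, along with the random bits of the circuit. Let $B$ be the tensor product of the drawn operators.

Second, each initial segment~$y$ of the record determines a branch~$\Phi_y$. Put
\[
\mathcal Z_y(t)=\tr\Phi_y(\mathcal N_tB),\qquad\pi(y)=\mathcal Z_y(r).
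\]
We have $\pi(y0)+\pi(y1)=\pi(y)$, and $\pi=1$ for the empty segment. By item~\ref{i:pos} of Theorem~\ref{th:main}, $\pi(y)\ge0$. So, $\pi$ is a probability distribution, although $\mathcal N_rB$ need not be a state. By linearity, its average over our random choices is the true distribution of the record.

Third, we approximate~$\pi(y)$ by the method of~\cite{Ba}. If $\mathcal Z_y(0)=0$, then $\pi(y)=0$, by item~\ref{i:zero} of Theorem~\ref{th:main}. Otherwise, $\mathcal Z_y$ has at most~$NL$ roots~$\zeta_a$, all of modulus at least one, and
\[
\log\frac{\pi(y)}{\mathcal Z_y(0)}=-\sum_{j\ge1}\frac{r^j}j\sum_a\zeta_a^{-j}.
\]
The terms with $j>k$ contribute at most $NLr^{k+1}/(1-r)$. This is below $\varepsilon/(2L)$ for some $k=O(\log(L/\varepsilon))$. Newton's identities express the other terms through the coefficients of $1,t,\dots,t^k$ in~$\mathcal Z_y$.

Fourth, we compute these coefficients. If $B=\sum_Sb_Sc_S$, then the coefficient of~$t^j$ is
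\[
\sum_{|S|=2j}b_S\tr\Phi_y(c_S).
\]
There are at most $(2NL)^{2j}$ summands, and each~$b_S$ is a product of known numbers. The monomial $c_S=c_{k_1}\cdots c_{k_{2j}}$ is an explicit linear combination of the $2^j$ operators $\prod_{a=1}^j(I\pm ic_{k_{2a-1}}c_{k_{2a}})$. These are multiples of mixed Gaussian states, for which the probability of a given record is computable in polynomial time~\cite{TD,Br1}. So, in time~$L^{O(k)}$, we know $\pi(y)$ to within a factor~$e^{\pm\varepsilon/(2L)}$.

Finally, we draw the outcomes one at a time, with odds equal to the ratio of our approximations to $\pi(y0)$ and~$\pi(y1)$. Every record then receives at least $e^{-\varepsilon}$ times its probability under~$\pi$. The total variation distance is thus at most $1-e^{-\varepsilon}\le\varepsilon$.
\end{proof}

\begin{theorem}
There is a nonempty open set of five-mode states, none of which is convex-Gaussian, and none of which makes FLO universal with polynomial overhead, unless every problem in BQP has a randomized classical algorithm running in quasi-polynomial time.
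\end{theorem}

\begin{proof}
The convex-Gaussian states form a closed set. By Theorem~\ref{th:five}, $\rho_5^{(p)}$ lies outside it for a small $p>0$, and so does every state~$\rho'$ close enough to~$\rho_5^{(p)}$. For such~$\rho'$, the operator $\rho'-(1-p)\rho_5-\frac p2\,2^{-5}I$ is close to $\frac p2\,2^{-5}I$. It is therefore convex-Gaussian, as in the first step of the preceding proof. Hence, $\rho'=\rho^{(p/2)}$ for an Asano state~$\rho$, and Theorem~\ref{th:sim} applies.
\end{proof}

\begin{xmp}
The ordinary depolarized GHZ state of $2m$ modes is proportional to $I+\lambda\pr\chi$. Its even part is~\eqref{ghz}, and its odd part~$P_-$ is convex-Gaussian. By Theorems \ref{th:ghz} and~\ref{th:sim}, it is not convex-Gaussian for $\lambda>2m-1$, and it is simulable for $\lambda<2^{m-1}$. For four modes, the first condition gives back the noise threshold~$8/11$ of~\cite{OGK}. For eight modes, both conditions hold when the weight of the noise lies strictly between $16/17$ and~$128/135$.
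\end{xmp}

\begin{remark}
We do not know whether the running time in Theorem~\ref{th:sim} can be made polynomial, or whether one can take $p=0$. Theorem~\ref{th:nogo} needs no added noise. It also shows that a four-mode Asano state is always convex-Gaussian, so our method does not decide the computational power of the remaining four-mode ancillas without fixed parity.
\end{remark}

\end{document}
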